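\documentclass[12pt,oneside]{amsproc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rim}{Remark}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}

\title[]{Wiring schemes and absolutely continuous spectrum on a finitely
ramified self-similar lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the spectral type of the equation
\[
 \sum_y c_{xy}\,(f(x)-f(y))-\lambda b_xf(x)=0
\]
on blow-ups of post-critically finite self-similar lattices. We construct such a
lattice, with superlinear volume growth, on which the Laplacian has absolutely
continuous spectrum for almost every blow-up. The conductances are positive, there
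is no magnetic field, and the conclusion holds for an open set of conductances and
masses. In particular, it holds for a reversible random walk.
\end{abstract}
\maketitle

\section{Introduction}
Consider the equation
\begin{equation}\label{eq:main}
 \sum_y c_{xy}\,(f(x)-f(y))-\lambda b_xf(x)=0
\end{equation}
on a graph obtained from one finite network by repeating a fixed gluing rule. At
each step \(N\) copies of the preceding graph are glued at their boundary points,
whose number stays fixed. Such graphs are the lattices of the post-critically
finite (p.c.f.) self-similar sets of Kigami~\cite{Ki}. The infinite graph depends
on a sequence \(\omega\in\{1,\dots,N\}^{\mathbb N}\), called the blow-up, which
tells how each level is placed in the next. Sabot~\cite{S2} showed for his class of
lattices that the absolutely continuous, singular continuous and point spectra are
the same for almost all \(\omega\).

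If the cells are glued in a row, then~\eqref{eq:main} is periodic and absolutely
continuous spectrum is present. It also occurs on certain Schreier graphs of
self-similar groups which have the shape of a line~\cite{GNP}. For lattices with
fractal geometry, the rigorous results known to us give singular spectrum. It is
almost surely pure point on the Sierpi\'nski lattice~\cite{T}, and on every lattice
whose density of states is exhausted by compactly supported
eigenfunctions~\cite{S2}. Bands of extended states on fractal lattices have been
reported in the physics literature, on numerical evidence or with a tuned magnetic
flux~\cite{SM,JCC,NPC}.

The memoir~\cite{S1} names the almost sure Lebesgue decomposition as the main open
problem on these operators, and suggests looking for a description in the spirit of
Kotani's theory. A basic part of this problem is whether the almost sure absolutely
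continuous spectrum can be non-empty on a lattice that is not essentially a line.
To our knowledge, no example and no general obstruction has been known. On the line
itself there is an obstruction: an aperiodic ergodic potential with finitely many
values has no absolutely continuous spectrum~\cite{Ko}.

We show that for p.c.f.\ lattices the answer is positive (Theorem~\ref{tm:main} and
Proposition~\ref{prop:geom}). We construct a gluing rule with superlinear volume
growth and an open set of networks with the following property. On every blow-up
without boundary, the spectral measure of every vertex dominates a multiple of
Lebesgue measure on a set of positive measure. This set does not depend on the
blow-up or on the vertex.

As in~\cite{S1}, we follow the boundary data of solutions from one level to the
next. The gluing rule is designed so that its renormalization map has a
superattracting invariant manifold, on which a cell behaves like a bundle of
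periodic lines. The design borrows two ideas from quantum computation. One is to
cancel first-order errors by averaging over a finite group~\cite{VK,KV}. The other
is to apply a gate inside the four-qubit error-detecting code~\cite{VGW,GBP}. Both
appear here as elementary matrix identities, which we prove. Resonant energies are
then removed as in~\cite{DS}, and the spectral measure is approximated by explicit
densities as in~\cite{Ca}.

Two limits of the result should be stated. Our lattice belongs to Kigami's class,
but it does not satisfy the additional convention of~\cite[\S1.1]{S1} that each
boundary point be the fixed point of its own map. We do not decide the question
under that convention. Also, we treat the lattice operator and not the Laplacian on
the limiting compact set.

The paper is arranged as follows. Section~\ref{s:2} contains the algebraic
construction. Section~\ref{s:3} turns it into a self-similar lattice.
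Section~\ref{s:4} proves the spectral theorem, and Section~\ref{s:5} gives
examples.

\section{Cancellation theorems}\label{s:2}
\subsection{Wiring schemes}
Put \(\cA=\FF_2^7\), \(\Lambda=\cA\times\FF_2^3\), \(m=|\cA|=128\) and
\(n=|\Lambda|=1024\). Elements of \(\Lambda\) are called \emph{lanes}, and the sets
\(\{\alpha\}\times\FF_2^3\) are called \emph{blocks}. Let \(W=\RR^{\FF_2^3}\) and
\begin{gather*}
 H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\quad
 X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
 Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\\
 J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
 R_\theta=\cos\theta\,I+\sin\theta\,J.
\end{gather*}
A subscript on \(H\), \(X\) or \(Z\) indicates the bit on which the matrix acts.
Define \(g=H_1H_2\) on \(W\), and let \(V\) act on \(\RR^\Lambda\) as \(g\) in every
block. Then \(V\) is orthogonal, \(V^2=I\), \(\det V=1\), and the entries of \(V\)
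lie in \(\frac12\mathbb Z\).

We work in \(\RR^2\otimes\RR^\Lambda\). The matrices \(J\) and \(T=R_\theta\) act on
the first factor, and matrices indexed by lanes act on the second. Thus \(TV\)
means \(T\otimes V\). An operator \(E\) splits into blocks \(E_{\alpha\beta}\)
acting on \(\RR^2\otimes W\). It is also the sum of an \emph{even} part, which
commutes with \(J\), and an \emph{odd} part, which anticommutes with \(J\). For a
rotation \(T\),
\begin{equation}\label{eq:par}
 T^{-s}ET^t=ET^{t-s}\quad(E\text{ even}),\qquad
 T^{-s}ET^t=ET^{t+s}\quad(E\text{ odd}).
\end{equation}

A \emph{box} has inputs \(p_j\) and outputs \(q_j\), where \(j\in\Lambda\). These
are its \emph{terminals}. A \emph{scheme} \(S\) consists of finitely many boxes in
which some outputs are joined to inputs of other boxes, each terminal being used at
most once. Exactly \(n\) inputs and \(n\) outputs remain free, and each of these
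two sets is labelled by \(\Lambda\). A scheme is therefore itself a box. We write
\(S_2\circ S_1\) for the result of replacing every box of \(S_2\) by \(S_1\).

Let \(M\) be an operator on \(\RR^2\otimes\RR^\Lambda\). Attach a vector of
\(\RR^2\) to each terminal of \(S\). Require that joined terminals carry the same
vector, and that \(M\) map the input vector of each box to its output vector. We
call \(M\) \emph{regular} if this square linear system is uniquely solvable for
every vector \(v\) on the free inputs. In that case \(A_i(M)v\) denotes the input
of the \(i\)-th box, and \(S(M)v\) denotes the vector on the free outputs.
Regularity is an open condition, and \(A_i\) and \(S\) are rational maps. Since the
wiring acts only on lanes, for \(u\in SL_2(\RR)\) we have
\begin{equation}\label{eq:equiv}
 S(u^{-1}Mu)=u^{-1}S(M)u,\qquad A_i(u^{-1}Mu)=u^{-1}A_i(M)u .
\end{equation}

A scheme with \(N\) boxes is \emph{exact} if, for every rotation \(T\), the matrix
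\(TV\) is regular, \(S(TV)=T^NV\), and all \(A_i(TV)\) are orthogonal. Compositions
of exact schemes are exact. The \emph{linearization} \(S'=S'_T\) is defined by
\[
 S\bigl(TV(I+E)\bigr)=S(TV)\bigl(I+S'E+O(\|E\|^2)\bigr).
\]
The linearization of a composition of exact schemes is the composition of their
linearizations, taken at the appropriate powers of \(T\).

We use two kinds of schemes. A \emph{chain} realizes the map
\(M\mapsto\pi_\ell M\pi_{\ell-1}\cdots\pi_1M\pi_0\), where the \(\pi_j\) are
permutations of lanes. For a chain,
\begin{equation}\label{eq:chain}
 S'E=\sum_iA_i(TV)^{-1}E\,A_i(TV).
\end{equation}

In a \emph{block scheme} the lanes of each block \(\alpha\) travel together. They
pass through every box exactly once, in an order that may depend on \(\alpha\). In
the box \(y\) they occupy some block \(s(\alpha,y)\). Between boxes they may be
permuted among themselves. For \(M=TV\) the blocks do not interact, so \(TV\) is
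regular. The vector of the block \(\alpha\) reaches the box \(y\) multiplied by a
matrix \(F_{\alpha,y}=T^t\otimes O\). Here \(t\) is the number of boxes already
passed and \(O\) is orthogonal. To first order, the box \(y\) adds to this vector
the terms \(E_{s(\alpha,y),s(\beta,y)}F_{\beta,y}v_\beta\), which then follow the
rest of the route of \(\alpha\). Hence
\begin{equation}\label{eq:block}
 (S'E)_{\alpha\beta}=\sum_yF_{\alpha,y}^{-1}\,
 E_{s(\alpha,y),s(\beta,y)}\,F_{\beta,y}.
\end{equation}
We may also group the boxes into chains that preserve each block and let \(y\) run
over these chains. Then \(E\) in~\eqref{eq:block} is replaced by its image under the
linearization of the chain \(y\).

\subsection{Cancellation of first-order terms}
We need three spaces of operators:
\begin{itemize}
\item \(\cE_0\) consists of the operators acting only on the factor \(\RR^2\);
\item \(\cE_1\) consists of those \(E\) whose diagonal blocks \(E_{\alpha\alpha}\)
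act only on \(\RR^2\);
\item \(\cE_2\) consists of the block-diagonal \(E\) whose diagonal blocks are all
equal.
\end{itemize}
Thus \(\cE_1\cap\cE_2=\cE_0\).

\begin{lem}\label{lem:group}
Let \(\mathcal K\) be the group generated by the matrices \(\pi\) and \(g\pi g\),
where \(\pi\) runs over the permutations of \(\FF_2^3\). Then \(\mathcal K\)
contains \(g\) and a matrix \(\zeta\) with \(\zeta^2-\zeta+I=0\).
\end{lem}
\begin{proof}
If \(\pi\) exchanges the second and third bits, then \(g\pi g\pi=H_2H_3\).
Conjugating by a permutation of the bits gives \(g\in\mathcal K\). If \(\pi\) adds
the first bit to the second, then \(H_2H_3\,\pi\,H_2H_3\) is the diagonal matrix
\((-1)^{x_1x_2}\). So \(\mathcal K\) contains all signed permutation matrices acting
on the first two bits. The orthogonal matrix
\[
 \zeta=\frac12\begin{pmatrix}1&-1&-1&-1\\1&1&-1&1\\1&1&1&-1\\1&-1&1&1\end{pmatrix}
\]
is obtained from \(H\otimes H\) by permuting rows and columns and changing their
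signs, as is every normalized Hadamard matrix of order four. Acting on the first
two bits, it therefore belongs to \(\mathcal K\). Finally,
\(\zeta+\zeta^{-1}=\zeta+\zeta^{\top}=I\).
\end{proof}

In particular \(\zeta^3=-I\), and
\begin{equation}\label{eq:zeta}
 I+\zeta^2+\zeta^4=0,\qquad\zeta+\zeta^4=0,\qquad\sum_{j=0}^5\zeta^j=0.
\end{equation}
The same identities hold for \(\zeta^{-1}\).

\begin{lem}\label{lem:cross}
Fix a partition \(\cA=\cA_1\sqcup\cA_2\) and one of the two parities. There is an
exact block scheme \(S\) with \(s(\alpha,y)=\alpha\) and the following property. For
all rotations \(T\), all \(E\), and all \(\alpha\in\cA_1\), \(\beta\in\cA_2\), the
parts of \((S'E)_{\alpha\beta}\) and \((S'E)_{\beta\alpha}\) of that parity vanish.
\end{lem}
\begin{proof}
\textit{Step~1.} Say that a scheme with \(r\) boxes has \emph{gates}
\((h_1,h_2)\) if at \(M=TV\) it acts as \(T^r\otimes h_i\) on each block of
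\(\cA_i\). Every \(h\in\mathcal K\) can be written as
\(\pi_rg\pi_{r-1}\cdots\pi_1g\pi_0\) for all sufficiently large even \(r\), because
\(g^2=I\). Use these permutations on the blocks of one part and the identity on the
blocks of the other. This gives chains with gates \((h,I)\) and \((I,h)\).

By Lemma~\ref{lem:group}, for some even \(\ell\) there are three chains:
\begin{itemize}
\item \(\mathsf G\), with \(6\ell\) boxes and gates \((I,g)\);
\item \(\mathsf K\), with \(6\ell\) boxes and gates \((\zeta,I)\);
\item \(\mathsf Y\), with \(\ell\) boxes and gates \((\zeta,I)\).
\end{itemize}
Let \(\mathsf O\) stand for six copies of \(\mathsf Y\) in succession. It has
\(6\ell\) boxes and gates \((I,I)\).

\textit{Step~2.} Suppose the parity is even. Take five copies of \(\mathsf G\), six
of \(\mathsf K\) and eleven of \(\mathsf O\). Let the blocks visit them in the
following orders, read from left to right:
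\begin{align*}
 \cA_1:&\quad\mathsf{GKGKGKKGGKK\ \ OOOOOOOOOOO},\\
 \cA_2:&\quad\mathsf{GOGOGOOGGOO\ \ OKOKOKKOOKK}.
\end{align*}
The \(j\)-th occurrence of a letter denotes the same copy in both lines. The
resulting scheme has gates \((I,g)\).

Divide the chains into families: the five \(\mathsf G\), the six \(\mathsf K\), and
the six \(\mathsf Y\) of each \(\mathsf O\). For \(\alpha\in\cA_1\) and
\(\beta\in\cA_2\) write \(F_{\alpha,y}=T^{s}\otimes O_1\) and
\(F_{\beta,y}=T^{t}\otimes O_2\). Within each family \(t-s\) is constant, and all
chains have the same linearization. The pairs \((O_1,O_2)\) are
\[
 (I,I),\quad(\zeta,g),\quad(\zeta^2,I),\quad(\zeta^4,g),\quad(\zeta^4,I)
\]
for the family of the \(\mathsf G\). In every other family \(O_2\) is constant and
\(O_1\) runs over \(I,\zeta,\dots,\zeta^5\). By~\eqref{eq:zeta}, the sums
\(\sum O_1^{-1}QO_2\) and \(\sum O_2^{-1}QO_1\) over any one family vanish for every
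\(Q\). By~\eqref{eq:par} and~\eqref{eq:block}, the even parts of the blocks
\((\alpha,\beta)\) and \((\beta,\alpha)\) of the linearization are zero.

\textit{Step~3.} For odd parity, reverse the order in which the blocks of \(\cA_1\)
visit the chains \(\mathsf G\), \(\mathsf K\), \(\mathsf Y\). Each chain is still
traversed from input to output. Now \(t+s\) is constant within each family. The
first gates of all the chains are powers of \(\zeta\), with product \(I\). Hence
\(O_1\) is replaced by \(O_1^{-1}\) times a power of \(\zeta\) that is constant in
the family. The same sums vanish, and the second identity in~\eqref{eq:par}
applies.

\textit{Step~4.} Exchanging the roles of \(\cA_1\) and \(\cA_2\) gives a scheme with
gates \((g,I)\) and the same vanishing property. Connect the two schemes in series.
\end{proof}

\begin{lem}\label{lem:Phi}
There is an exact scheme \(\Phi\) such that \(\Phi'E\in\cE_2\) for all \(E\), and
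\(\Phi'\cE_1\subset\cE_0\). The free inputs of any one block belong to a single box,
and different blocks give different boxes. The same holds for the free outputs.
\end{lem}
\begin{proof}
Consider a block scheme with \(s(\alpha,y)=\alpha\). By~\eqref{eq:block}, its
linearization acts separately on each parity part of each block, and it preserves
\(\cE_1\). Let \(S_0\) be the composition of the \(2m\) schemes of
Lemma~\ref{lem:cross} for \(\cA_1=\{\alpha\}\), \(\alpha\in\cA\), and both parities.
Then \(S_0'E\) is always block-diagonal, and \(S_0'\cE_1\subset\cE_1\).

Next identify \(\cA\) with \(\mathbb Z/m\mathbb Z\), and define a block scheme
\(\Sigma\) with \(m\) boxes. The block \(\alpha\) visits the boxes \(\alpha+j\) for
\(j=0,\dots,m-1\), and in the box \(\alpha+j\) it occupies the block \(j\). Permute
its three bits before and after the first two boxes, so that the successive gates
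are \(H_1H_3,\ H_2H_3,\ g,\dots,g\). Their product is \(g\), since \(m\) is even. So
\(\Sigma\) is exact.

The matrix \(F_j=F_{\alpha,\alpha+j}\) does not depend on \(\alpha\). For
block-diagonal \(E\), formula~\eqref{eq:block} therefore shows that \(\Sigma'E\) is
block-diagonal with all diagonal blocks equal to \(\sum_jF_j^{-1}E_{jj}F_j\). The
scheme \(\Phi=\Sigma\circ S_0\) has all the stated properties.
\end{proof}

\begin{lem}\label{lem:D}
There is an exact chain \(D\) of seven boxes with \(D'\cE_2\subset\cE_1\). The eight
free inputs of any one block lie in eight different blocks of the first box. The
same holds for the free outputs and the last box.
\end{lem}
\begin{proof}
\textit{Step~1.} Consider four bits \((a,x,y,z)\) and the invertible linear map
\[
 L(a,x,y,z)=(a+x+z,\ a+x,\ x+z,\ x+y).
\]
Each coordinate of \(L\) contains \(x\), and the sum of the four coordinates is
\(y\). Let \(U\) and \(\widetilde U\) be the permutation matrices of \(L\) and
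\(L^\top\). The entries of \(H^{\otimes4}\) are \(\frac14(-1)^{\xi\cdot\eta}\), so
\(\widetilde UH^{\otimes4}U=H^{\otimes4}\). Apply the following operations in order:
\[
 H_x;\quad U;\quad H\text{ on each of the four bits in turn};\quad
 \widetilde U;\quad H_y;\quad H_z.
\]
Their product is \(H_a\), and \(H\) is used seven times.

Fix one of these seven uses. Let \(O\) be the product of the preceding operations,
and let \(Q\) be any matrix acting on the bit to which \(H\) is about to be applied.
We claim that the compression of \(O^{-1}QO\) to any fixed value of \((x,y,z)\) is
a scalar matrix on the bit \(a\).

For the first use and the last two, \(O\) is a product of matrices \(H\) on separate
bits, and \(Q\) does not act on \(a\). So the claim holds there. For the other four
uses, \(O^{-1}QO=H_xU^{-1}QUH_x\), and it suffices to take \(Q=Z,X,XZ\). The matrix
\(U^{-1}ZU\) is a product of matrices \(Z\) that includes \(Z_x\). After conjugation
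by \(H_x\) it changes the value of \(x\). The matrices \(U^{-1}XU\) and
\(U^{-1}XZU\) change the value of \(y\), and conjugation by \(H_x\) does not affect
this. In all three cases the compression is zero.

\textit{Step~2.} Denote the bits of \(\FF_2^3\) by \(a_1,a_2,a_3\), and those of
\(\cA\) by \(x_1,y_1,z_1,x_2,y_2,z_2,w\). By permuting bits before and after a box,
we can let any three bits play the roles of \(a_1,a_2,a_3\) in that box. The matrix
\(V\) then applies \(H\) to the first two of them. An operator in \(\cE_2\) acts only
on these three bits and on \(\RR^2\).

Run the sequence of Step~1 simultaneously on \((a_1,x_1,y_1,z_1)\) and on
\((a_2,x_2,y_2,z_2)\). Use one box for each pair of matrices \(H\), and always give
the third role to \(w\). The resulting chain \(D\) is exact.

The space \(\cE_2\) is spanned by the products
\(e\otimes Q_1\otimes Q_2\otimes Q_3\), where \(e\) acts on \(\RR^2\). For such a
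product, Step~1 shows that every term of~\eqref{eq:chain} lies in \(\cE_1\). In the
first and last boxes the three roles are played by bits of \(\cA\), which gives the
assertion about terminals.
\end{proof}

\begin{tm}\label{tm:cancel}
The scheme \(\Psi=\Phi\circ D\circ\Phi\) is exact, and \(\Psi'_TE\in\cE_0\) for every
rotation \(T\) and every \(E\). Its number of boxes is divisible by \(4\). Its \(2n\)
free terminals belong to \(2n\) different boxes.
\end{tm}
\begin{proof}
The three linearizations send an arbitrary \(E\) successively into \(\cE_2\),
\(\cE_1\) and \(\cE_0\). The number of boxes is divisible by \(m\).

Inputs from different blocks are separated by the outer \(\Phi\). Inputs from one
block enter different blocks of the first box of a copy of \(D\), so they are
separated by the inner \(\Phi\). Outputs are treated in the same way. An input and
an output that belong to the same copy of \(D\) lie in its first and last boxes,
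respectively.
\end{proof}

\subsection{A preparatory chain}
The matrix \(V\) has entries of both signs, whereas conductances are non-negative.
The next lemma connects the two. For an invertible \(n\times n\) matrix \(B\) put
\[
 M(B)=\begin{pmatrix}0&B^{-\top}\\-B&0\end{pmatrix},\qquad
 d(B)=\begin{pmatrix}B&0\\0&B^{-\top}\end{pmatrix},
\]
where the block structure refers to the factor \(\RR^2\). Let \(x_{ij}(t)\) be the
identity matrix with an additional entry \(t\) in position \((i,j)\). Choose two
lanes in the same block, call them \(1\) and \(2\), and put \(B_*=x_{12}(1/2)\).

\begin{lem}\label{lem:prep}
There is an exact chain \(P\) with \(P(M(B_*))=\pm JV\).
\end{lem}
\begin{proof}
We have \(M(B_2)M(B_1)=-d(B_2^{-\top}B_1)\) and \(M(B)d(A)=M(BA)\). Let \(\tau\)
exchange the block of the lanes \(1,2\) with another block, preserving the
coordinate in \(\FF_2^3\). Then \(\tau\) commutes with \(V\). For any permutation
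\(\pi\) of lanes, consider the two-box chain
\[
 M\mapsto\pi\,(\tau M\tau^{-1})\,M\,\pi^{-1}.
\]
It sends \(TV\) to \(T^2\). It sends \(M(B_*)\) to \(-d(y_{ij,kl})\), where
\(y_{ij,kl}=x_{kl}(-\frac12)\,x_{ij}(\frac12)\). By the choice of \(\pi\), the lanes
\(i,j,k,l\) can be any four distinct lanes.

Since \(y_{ij,kl}^{-1}=y_{kl,ij}\), the products of these matrices form a group. For
seven distinct indices, the commutator of \(y_{ij,kl}\) and \(y_{jr,st}\) is
\(x_{ir}(1/4)\). Further commutators give all \(x_{ij}(4^{-k})\), and hence all
\(x_{ij}(t)\) with \(t\in\mathbb Z[1/2]\). This ring is Euclidean, so the group
contains \(SL_n(\mathbb Z[1/2])\). In particular it contains \(B_*^{-1}V\).

Let \(P\) consist of two-box chains whose matrices \(y_{ij,kl}\) have product
\(B_*^{-1}V\), followed by one more box. Then \(P\) is exact, and
\(P(M(B_*))=\pm M(V)=\pm JV\).
\end{proof}

From now on
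\[
 \cR=\Psi\circ P,
\]
and \(N\) is the number of boxes of \(\cR\). The scheme \(\cR\) is exact, its
linearization takes values in \(\cE_0\), and its free terminals lie in different
boxes.

\section{The self-similar lattice}\label{s:3}
\subsection{Cells and blow-ups}
Let \(K_0=\{p_j,q_j:j\in\Lambda\}\). A \emph{network} is a choice of conductances
\(c_{xy}=c_{yx}\geqslant0\) and masses \(b_x>0\) on \(K_0\). The graph \(K_{k+1}\) is
obtained by putting a copy of \(K_k\) in each box of \(\cR\) and identifying joined
terminals. Conductances and masses are added under this identification. The
terminals of \(K_{k+1}\) form the set \(\partial K_{k+1}\).

Given \(\omega\in\{1,\dots,N\}^{\mathbb N}\), identify \(K_k\) with the copy number
\(\omega_{k+1}\) in \(K_{k+1}\). The union \(K_\omega\) of these graphs is the
\emph{blow-up}. It has \emph{no boundary} if no vertex belongs to infinitely many of
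the sets \(\partial K_k\). Since \(N>2n\), some box of \(\cR\) has no free terminal.
For the uniform product measure, almost every \(\omega\) selects this box infinitely
often. So almost every blow-up has no boundary.

\begin{prop}\label{prop:geom}
The graphs \(K_k\) are the lattices of a connected p.c.f.\ self-similar set with
\(2n\) boundary points. If all conductances on \(K_0\) are positive, then every ball
of radius \(r\geqslant1\) in \(K_\omega\) has at least \(\mathrm{const}\cdot r^{\nu}\)
vertices, where \(\nu=\log N/\log(N/2)>1\).
\end{prop}
\begin{proof}
Each terminal of \(\cR\) is a terminal of one of its boxes. Iterating this
correspondence assigns to it an eventually periodic address in
\(\{1,\dots,N\}^{\mathbb N}\). These \(2n\) addresses are distinct, because their
first letters are.

Whenever the terminal \(x\) of the box \(i\) is joined to the terminal \(y\) of the
box \(j\), identify \(w\,i\,\mathrm{addr}(x)\) with \(w\,j\,\mathrm{addr}(y)\) for
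every finite word \(w\). Free terminals are not joined, so the classes have at most
two elements, and the relation is closed. The quotient is a self-similar set whose
post-critical set consists of the \(2n\) addresses. It is connected, because the
boxes of each of our schemes form a connected system.

For a connected network placed in a box, let \(\rho\) be the largest graph distance
between two terminals. A scheme with \(r\) boxes multiplies \(\rho\) by at most
\(r\). The boxes of the scheme \(\Sigma\) from Lemma~\ref{lem:Phi} form a cycle of
length \(128\), so \(\Sigma\) multiplies \(\rho\) by at most \(65\). It occurs twice
in \(\cR\), and therefore \(\rho(K_k)\leqslant(N/2)^k\). Summing over levels gives
\(\operatorname{diam}K_k\leqslant\mathrm{const}\cdot(N/2)^k\). Every vertex of
\(K_\omega\) lies in a copy of \(K_k\), and such a copy has at least \(N^k\)
vertices.
\end{proof}

\subsection{Transfer matrices}
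Let \(L_\lambda f\) denote the left-hand side of~\eqref{eq:main} on \(K_k\). A
\emph{solution} is a function \(f\) with \(L_\lambda f=0\) outside \(\partial K_k\).
Its \emph{input} and \emph{output} are the vectors
\[
 \bigl(f(p_j),\,-L_\lambda f(p_j)\bigr)_{j\in\Lambda},\qquad
 \bigl(f(q_j),\,L_\lambda f(q_j)\bigr)_{j\in\Lambda}.
\]
Suppose that every \(v\in\RR^2\otimes\RR^\Lambda\) is the input of a unique solution
\(f_v\). Then we write \(M_k(\lambda)v\) for the output of \(f_v\).

The matrix \(M_0(\lambda)\) exists whenever the matrix \(B=(c_{q_ip_j})\) is
invertible. At a joined pair of terminals, continuity of \(f\) and
equation~\eqref{eq:main} say exactly that the output equals the input. Hence, if
\(M_k(\lambda)\) is regular for \(\cR\), then
\[
 M_{k+1}(\lambda)=\cR(M_k(\lambda)).
\]

\begin{lem}\label{lem:green}
Where \(M_k\) exists, it is symplectic, and
\begin{equation}\label{eq:mass}
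 \frac{dM_k}{d\lambda}=M_kJ\Gamma_k,\qquad\text{where}\quad
 \langle v,\Gamma_kv'\rangle=\sum_{x\in K_k}b_xf_v(x)f_{v'}(x).
\end{equation}
The matrix \(\Gamma_k\) is positive definite. The entries of \(M_k\) are ratios of
polynomials in \(\lambda\) of degree at most \(2nN^k+1\), with a common denominator.
\end{lem}
\begin{proof}
Let \(f\) and \(h\) be the solutions at \(\lambda\) and \(\lambda'\) with inputs
\(v\) and \(v'\). Symmetry of \(L_\lambda\) gives
\[
 \langle M_k(\lambda)v,JM_k(\lambda')v'\rangle-\langle v,Jv'\rangle
 =(\lambda-\lambda')\sum_xb_xf(x)h(x).
\]
Taking \(\lambda'=\lambda\) shows that \(M_k\) is symplectic. Differentiating in
\(\lambda'\) gives~\eqref{eq:mass}. If \(v\neq0\) then \(f_v\neq0\), so
\(\Gamma_k>0\). Finally, \(f_v\) solves a square system of size
\(|K_k|\leqslant2nN^k\) whose coefficients are affine in \(\lambda\), and Cramer's
rule gives the degree bound.
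\end{proof}

The \emph{reference network} has conductance \(1\) on each edge \(p_jq_j\),
conductance \(1/2\) on the edge \(q_1p_2\), and no other edges. Its masses are
\(b_x=\sum_yc_{xy}\). For this network \(L_1f(p)=-B_*^\top f(q)\) and
\(L_1f(q)=-B_*f(p)\), so
\begin{equation}\label{eq:ref}
 M_0(1)=M(B_*).
\end{equation}

\section{The Laplacian and its spectral properties}\label{s:4}
\subsection{The operator}
Equation~\eqref{eq:main} on \(K_\omega\) corresponds to the bounded self-adjoint
operator
\[
 (\Delta_\omega f)(x)=b_x^{-1}\sum_yc_{xy}(f(x)-f(y))
\]
in \(\ell^2(K_\omega,b)\). For a vertex \(o\), define the measure \(\sigma_o\) by
\[
 \bigl((\Delta_\omega-z)^{-1}b_o^{-1}\delta_o\bigr)(o)
 =\int\frac{d\sigma_o(\lambda)}{\lambda-z}.
\]
It is a positive multiple of the spectral measure of \(\delta_o\). Lebesgue measure
is denoted by \(|\cdot|\).

\subsection{Absolutely continuous spectrum}
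Our main result is the following.

\begin{tm}\label{tm:main}
The reference network has a neighbourhood with the following property. For every
network in it there are a Borel set \(G\subset\RR\) with \(|G|>0\) and a number
\(\kappa>0\) such that
\[
 \sigma_o(Y)\geqslant\kappa\,|Y\cap G|
\]
for every blow-up without boundary, every vertex \(o\), and every Borel set \(Y\).
In particular, \(\Delta_\omega\) has non-empty absolutely continuous spectrum for
almost every \(\omega\).
\end{tm}

We first describe one renormalization step.

\begin{lem}\label{lem:step}
Let \(\|M-R_\theta V\|\leqslant\varepsilon\), with \(\varepsilon\) sufficiently small.
Then \(M\) is regular for \(\cR\), and
\(\|A_i(M)^{\pm1}\|\leqslant1+O(\varepsilon)\). Suppose also that \(\det\cR(M)=1\) and
\(|\sin N\theta|\geqslant\frac12\varepsilon^{2/3}\). Then there are
\(u\in SL_2(\RR)\) and \(\theta'\in\RR\) such that
\[
 u=I+O(\varepsilon^{1/3}),\qquad\theta'=N\theta+O(\varepsilon),\qquad
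 \|u^{-1}\cR(M)u-R_{\theta'}V\|\leqslant\varepsilon^{3/2}.
\]
All bounds are uniform in \(\theta\).
\end{lem}
\begin{proof}
The first assertion follows from exactness and the compactness of the rotation
group. The linearization of \(\cR\) takes values in \(\cE_0\), so Taylor's formula
gives
\[
 \cR(M)=T'V+O(\varepsilon^2)
\]
with a real \(2\times2\) matrix \(T'=R_{N\theta}+O(\varepsilon)\). Taking
determinants shows that \(\det T'=1+O(\varepsilon^2)\). After rescaling we may assume
\(\det T'=1\).

The traceless part \(Q\) of \(T'\) is \(\sin N\theta\cdot J+O(\varepsilon)\), and
\(\det Q=1-(\frac12\tr T')^2\). Its determinant therefore has a square root of the
form \(\sin N\theta+O(\varepsilon)\). It follows that
\(T'=\cos\theta'\,I+\sin\theta'\,J'\), where
\[
 \theta'=N\theta+O(\varepsilon),\qquad J'^2=-I,\qquad J'=J+O(\varepsilon^{1/3}).
\]
The matrix \(u=\frac12(I-J'J)\) satisfies \(J'u=uJ\) and
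\(u=I+O(\varepsilon^{1/3})\). Rescale it to have determinant \(1\). Then
\(u^{-1}\cR(M)u=R_{\theta'}V+O(\varepsilon^2)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:main}]
A small number \(\delta>0\) will be fixed in Step~4. The positive constants \(C\),
\(c\), and those in \(O(\cdot)\), do not depend on \(\delta\), \(k\), \(\lambda\) or
the network.

\textit{Step~1.} Consider first the reference network. By~\eqref{eq:ref} and
Lemma~\ref{lem:prep}, \(P(M_0(1))=R_{\pm\pi/2}V\). By Theorem~\ref{tm:cancel},
\(M_1\) is analytic near \(\lambda=1\), and
\[
 M_1(1)=V,\qquad M_1(1)^{-1}\frac{dM_1}{d\lambda}(1)\in\cE_0 .
\]
By~\eqref{eq:mass}, the last matrix is \(J\gamma\) with a positive definite
\(2\times2\) matrix \(\gamma\). Put \(a=\sqrt{\det\gamma}\) and
\(u_1=(\gamma/a)^{-1/2}\in SL_2(\RR)\). Since
\(u^{-1}J\gamma u=Ju^\top\gamma u\) for \(u\in SL_2(\RR)\), we obtain
\[
 u_1^{-1}M_1(\lambda)u_1=R_{a(\lambda-1)}V+O((\lambda-1)^2).
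\]
Each \(A_i(M_0(1))\) is a product of a partial product in the chain \(P\) and an
orthogonal matrix, so it is invertible.

Put \(G_1=[1+\delta,1+2\delta]\) and \(\theta_1=a(\lambda-1)\). Let the network now be
sufficiently close to the reference one, in terms of \(\delta\). By continuity, for
\(\lambda\in G_1\),
\begin{gather}\label{eq:start}
 \|A_i(M_0)^{\pm1}\|\leqslant C,\qquad\Gamma_1\geqslant cI,\\ \notag
 \|u_1^{-1}M_1u_1-R_{\theta_1}V\|\leqslant\varepsilon_1:=C\delta^2 .
\end{gather}
For small \(\delta\) we also have \(|\sin\theta_1|\geqslant\varepsilon_1^{2/3}\).

\textit{Step~2.} Put \(\varepsilon_{k+1}=\varepsilon_k^{3/2}\). We construct sets
\(G_1\supset G_2\supset\cdots\) with the following property. For \(\lambda\in G_k\)
the matrix \(M_k\) exists, and there are \(u_k\in SL_2(\RR)\) and
\(\theta_k\in(-\pi,\pi)\) such that \(\widetilde M_k=u_k^{-1}M_ku_k\) satisfies
\begin{equation}\label{eq:ind}
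 \|\widetilde M_k-R_{\theta_k}V\|\leqslant\varepsilon_k,\qquad
 |\sin\theta_k|\geqslant\varepsilon_k^{2/3}.
\end{equation}

Assume this for some \(k\), and consider the rational function
\[
 \varphi_k(\lambda)=\frac1{2n}\tr\bigl(VM_k(\lambda)\bigr).
\]
Write \(\widetilde M_k=R_{\theta_k}V(I+E)\), so that \(\|E\|\leqslant\varepsilon_k\).
Since \(\det(I+E)=1\), we have \(\tr E=O(\varepsilon_k^2)\). Therefore
\[
 \varphi_k=\cos\theta_k+\frac{\cos\theta_k\tr E+\sin\theta_k\tr(JE)}{2n}
 =\cos\theta_k+O(\varepsilon_k|\sin\theta_k|).
\]
Thus \(t_k=\arccos\varphi_k\in(0,\pi)\) is well defined on \(G_k\), and
\begin{equation}\label{eq:tk}
 t_k=|\theta_k|+O(\varepsilon_k).
\end{equation}
Define
\[
 G_{k+1}=\{\lambda\in G_k:\ |\sin Nt_k(\lambda)|\geqslant\varepsilon_k^{2/3}\}.
\]

On this set \(|\sin N\theta_k|\geqslant\frac12\varepsilon_k^{2/3}\). Apply
Lemma~\ref{lem:step} to \(\widetilde M_k\), using~\eqref{eq:equiv} and
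\(\det M_{k+1}=1\). We get the first inequality in~\eqref{eq:ind} for \(k+1\), with
\begin{equation}\label{eq:u}
 u_{k+1}=u_k\bigl(I+O(\varepsilon_k^{1/3})\bigr).
\end{equation}
The second inequality follows from
\(|\sin\theta_{k+1}|\geqslant\frac13\varepsilon_k^{2/3}\geqslant\varepsilon_{k+1}^{2/3}\).

\textit{Step~3.} Let \(\lambda\in G_k\). By~\eqref{eq:u}, the matrices
\(u_j^{\pm1}\) with \(j\leqslant k\) are uniformly bounded. Hence
\(\|M_k\|\leqslant C\).

Consider the map which sends the input of a solution on \(K_k\) to its input on a
given copy of \(K_1\). For \(k\geqslant2\) this map is
\begin{multline*}
 A_{i_1}(M_1)\cdots A_{i_{k-1}}(M_{k-1})\\
 =u_1A_{i_1}(\widetilde M_1)\,(u_1^{-1}u_2)\,A_{i_2}(\widetilde M_2)\cdots
 A_{i_{k-1}}(\widetilde M_{k-1})\,u_{k-1}^{-1}.
\end{multline*}
By Lemma~\ref{lem:step}, by~\eqref{eq:u}, and since \(\sum_j\varepsilon_j^{1/3}\) is
bounded, this map and its inverse have norm at most \(C\). By~\eqref{eq:start}, the
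same is true for every copy of \(K_0\) in \(K_k\). Summing~\eqref{eq:mass} over the
\(N^{k-1}\) copies of \(K_1\) gives
\begin{equation}\label{eq:Gam}
 \Gamma_k\geqslant cN^kI.
\end{equation}

\textit{Step~4.} We estimate the measure of the excluded sets. Let
\(\lambda\in G_k\) and \(\widetilde\Gamma=u_k^\top\Gamma_ku_k\). This matrix is
symmetric and positive, so \(\tr(J\widetilde\Gamma)=0\) and
\(\|\widetilde\Gamma\|\leqslant\tr\widetilde\Gamma\). By~\eqref{eq:mass},
\[
 2n\,\varphi_k'=\tr\bigl(R_{\theta_k}(I+E)J\widetilde\Gamma\bigr)
 =-\bigl(\sin\theta_k+O(\varepsilon_k)\bigr)\tr\widetilde\Gamma .
\]
Together with~\eqref{eq:ind}, \eqref{eq:tk} and~\eqref{eq:Gam}, this gives
\(|t_k'|\geqslant cN^k\) on \(G_k\).

In particular \(\varphi_k\) is not constant if \(G_k\) is non-empty. By
Lemma~\ref{lem:green}, \(t_k\) then takes each value at most \(2nN^k+1\) times. The
change of variables formula yields
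\[
 |G_k\setminus G_{k+1}|\leqslant\frac{2nN^k+1}{cN^k}\,
 \bigl|\{t\in(0,\pi):|\sin Nt|<\varepsilon_k^{2/3}\}\bigr|
 \leqslant C\varepsilon_k^{2/3}.
\]
The sum of these measures is \(O(\delta^{4/3})\), whereas \(|G_1|=\delta\). Fix
\(\delta\) so small that \(G=\bigcap_kG_k\) has measure at least \(\delta/2\).

\textit{Step~5.} Take a blow-up without boundary and a vertex \(o\). For large \(k\)
we have \(o\in K_k\), and the distance from \(o\) to \(\partial K_k\) tends to
infinity. Let \(\chi\) be the indicator function of \(\partial K_k\). On \(K_k\) put
\[
 w=(L_z-i\chi)^{-1}\delta_o,\qquad\mu_k(z)=w(o).
\]
The matrix is invertible for \(\operatorname{Im}z>0\) and for all but finitely many
real \(z\). Pairing the equation for \(w\) with \(\overline w\) gives
\begin{equation}\label{eq:im}
 \operatorname{Im}\mu_k(z)=\operatorname{Im}z\sum_{x\in K_k}b_x|w(x)|^2
 +\sum_{x\in\partial K_k}|w(x)|^2 .
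\end{equation}
So the rational function \(\mu_k\) is the Stieltjes transform of a positive measure
\(\sigma^{(k)}\) of mass \(b_o^{-1}\). The absolutely continuous part of this measure
has density \(\pi^{-1}\operatorname{Im}\mu_k(\lambda)\).

For \(|z|\) larger than a constant, \(\mu_k\) is given by a Neumann series that
converges uniformly in \(k\). Any fixed coefficient of this series agrees, for large
\(k\), with the corresponding coefficient for \(\Delta_\omega\). Hence
\(\sigma^{(k)}\to\sigma_o\) vaguely.

Now let \(\lambda\in G\) lie outside the finite exceptional set. The vertex \(o\) is
an input of some copy of \(K_0\) in \(K_k\). By Step~3 there is a real solution \(f\)
on \(K_k\) with \(f(o)=1\), whose input \(v\) and output \(M_kv\) have norm at most
\(C\). By symmetry of the matrix \(L_\lambda-i\chi\),
\[
 1=f(o)=\sum_{x\in\partial K_k}w(x)\bigl(L_\lambda f(x)-if(x)\bigr).
\]
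The Cauchy--Schwarz inequality and~\eqref{eq:im} give
\[
 1\leqslant\operatorname{Im}\mu_k(\lambda)\,\bigl(\|v\|^2+\|M_kv\|^2\bigr).
\]
Thus the density of \(\sigma^{(k)}\) is at least a constant \(\kappa>0\) almost
everywhere on \(G\). This constant does not depend on \(k\), \(o\) or \(\omega\). For
every continuous compactly supported \(h\geqslant0\) we obtain
\[
 \int h\,d\sigma_o=\lim_{k\to\infty}\int h\,d\sigma^{(k)}
 \geqslant\kappa\int_Gh\,d\lambda ,
\]
which proves the theorem.
\end{proof}

\section{Examples}\label{s:5}
\subsection{Random walks}
Add a number \(t>0\) to the conductance of every pair of distinct vertices of the
reference network, and put \(b_x=\sum_yc_{xy}\). The cell \(K_0\) becomes a complete
graph. The operator \(I-\Delta_\omega\) becomes the transition operator of the
reversible random walk on \(K_\omega\). For small \(t\), both
Proposition~\ref{prop:geom} and Theorem~\ref{tm:main} apply.

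If \(t\) is rational, multiplying the conductances and masses by a common integer
makes them integers and leaves the operator unchanged. This gives the following
statement.

\begin{prop}
There is a connected p.c.f.\ self-similar multigraph of bounded degree and
superlinear volume growth such that, on almost every blow-up, the transition
operator of simple random walk has absolutely continuous spectrum. \qed
\end{prop}

\subsection{Perturbations}
The networks in the preceding example are interior points of the set covered by
Theorem~\ref{tm:main}. All conductances and masses of the cell may therefore be
varied independently by small amounts. The absolutely continuous spectrum does not
depend on a symmetry of the network or on an algebraic relation among its
parameters.

\begin{rim}
In the scheme \(\Sigma\), every free input enters the block number \(0\) of its box.
This is what makes the diagonal blocks equal in Lemma~\ref{lem:Phi}. It is also the
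reason why the boundary points of our lattice are not all fixed points, as they are
in~\cite[\S1.1]{S1}. We have not tried to reduce \(n\) or \(N\), and we make no claim
about the singular part of the spectrum.
\end{rim}

\begin{thebibliography}{99}
\bibitem{Ca} R.~Carmona, \emph{One-dimensional Schr\"odinger operators with random
or deterministic potentials: new spectral types}, J. Funct. Anal. \textbf{51}
(1983).
\bibitem{DS} E.~I.~Dinaburg and Ya.~G.~Sinai, \emph{The one-dimensional
Schr\"odinger equation with a quasiperiodic potential}, Funct. Anal. Appl.
\textbf{9} (1975).
\bibitem{GBP} M.~Grassl, Th.~Beth and T.~Pellizzari, \emph{Codes for the quantum
erasure channel}, Phys. Rev. A \textbf{56} (1997).
\bibitem{GNP} R.~Grigorchuk, T.~Nagnibeda and A.~P\'erez, \emph{On spectra and
spectral measures of Schreier and Cayley graphs}, arXiv:2007.03309.
\bibitem{JCC} S.~Jana, A.~Chakrabarti and S.~Chattopadhyay, \emph{Electronic
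transport in an anisotropic Sierpinski gasket}, arXiv:1004.3353.
\bibitem{KV} K.~Khodjasteh and L.~Viola, \emph{Dynamically error-corrected gates for
universal quantum computation}, Phys. Rev. Lett. \textbf{102} (2009).
\bibitem{Ki} J.~Kigami, \emph{Analysis on Fractals}, Cambridge Tracts in Mathematics
143, Cambridge University Press, 2001.
\bibitem{Ko} S.~Kotani, \emph{Jacobi matrices with random potentials taking finitely
many values}, Rev. Math. Phys. \textbf{1} (1989).
\bibitem{NPC} A.~Nandy, B.~Pal and A.~Chakrabarti, \emph{Flat band analogues and flux
driven extended electronic states in a class of geometrically frustrated fractal
networks}, arXiv:1501.01131.
\bibitem{S1} C.~Sabot, \emph{Spectral properties of self-similar lattices and
iteration of rational maps}, M\'em. Soc. Math. Fr. \textbf{92} (2003);
arXiv:math-ph/0201040.
\bibitem{S2} C.~Sabot, \emph{Schr\"odinger operators on fractal lattices with random
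blow-ups}, arXiv:math-ph/0201041.
\bibitem{SM} W.~A.~Schwalm and B.~J.~Moritz, \emph{Extended states in a hierarchical
lattice}, Phys. Rev. B \textbf{71} (2005).
\bibitem{T} A.~Teplyaev, \emph{Spectral analysis on infinite Sierpi\'nski gaskets},
J. Funct. Anal. \textbf{159} (1998).
\bibitem{VGW} L.~Vaidman, L.~Goldenberg and S.~Wiesner, \emph{Error prevention scheme
with four particles}, Phys. Rev. A \textbf{54} (1996).
\bibitem{VK} L.~Viola and E.~Knill, \emph{Robust dynamical decoupling of quantum
systems with bounded controls}, Phys. Rev. Lett. \textbf{90} (2003).
\end{thebibliography}
\end{document}
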